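# A short proof of the spectral theorem for potentials of product type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cioletti, Denker, Lopes and Stadlbauer computed the eigenmeasure, pressure, equilibrium state and eigenfunction of the Ruelle operator for a potential of product type. We derive their theorem from one identity between the masses of two cylinders, together with the elementary inequalities of Gibbs and Kolmogorov. The proof covers countable alphabets and gives uniqueness without Bowen's condition. One moment computation then yields their results on integrable and unbounded eigenfunctions.

## 1. The theorem and its history

Let $\mathcal A$ be finite or countable, let $X=\mathcal A^{\mathbb N}$, and let $T$ be the shift. Write $[w]$ for the cylinder of a word $w$, with $[\varnothing]=X$, and $\|\cdot\|$ for the supremum norm. Throughout,

$$f(x)=\sum_{n\ge1}f_n(x_n),\qquad \sum_{a\in\mathcal A}e^{f_1(a)}<\infty,\qquad \sum_{n\ge2}\|f_n\|<\infty .$$

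In the language of [1], $e^f$ is *summable* and *$\ell_1$-bounded*. Any additive constant is absorbed into $f_1$.

The Ruelle operator, its dual and the pressure are

$$L\varphi(x)=\sum_a e^{f(ax)}\varphi(ax),\qquad L^*\nu(B)=\int L1_B\,d\nu,$$

$$P(f)=\lim_n\frac1n\log\sum_{|w|=n}\sup_{[w]}e^{S_nf},\qquad\text{where } S_nf=\sum_{k=0}^{n-1}f\circ T^k .$$

Define functions on $\mathcal A$ by $F_n=f_1+\dots+f_n$, $F=\lim F_n$ and $r_n=F-F_n$. Put

$$Z_n=\sum_a e^{F_n(a)},\qquad p_n=\frac{e^{F_n}}{Z_n},\qquad \mu=\bigotimes_{n\ge1}p_n,$$

$$\lambda=\sum_a e^{F(a)},\qquad p=\frac{e^F}{\lambda},\qquad \tilde\mu=p^{\otimes\mathbb N}.$$

These sums are finite, and $|\log(Z_n/\lambda)|\le\|r_n\|\to0$. With $c_n=\prod_{j\le n}(Z_j/\lambda)$, set

$$M_n(x)=\frac{\tilde\mu[x_1\dots x_n]}{\mu[x_1\dots x_n]}=c_n\exp\sum_{j\le n}r_j(x_j).\tag{1}$$

The two candidate eigenfunctions of [1] are

$$h=\lim_n \frac{M_n}{c_n}=\exp\sum_{j\ge1}r_j(x_j),\qquad h_\mu=\lim_n M_n,$$

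each defined where its limit exists in $[0,\infty]$. We write $\operatorname{ent}(m)$ for Kolmogorov–Sinai entropy. For finite $\mathcal A$, $\rho$ denotes the uniform Bernoulli measure.

**Theorem 1.**

**(a)** $L^*\mu=\lambda\mu$, and no other probability measure is an eigenmeasure of $L^*$.

**(b)** $P(f)=\log\lambda$.

**(c)** The measure $\tilde\mu$ is fixed by the dual Ruelle operator of the normalized potential $\log p(x_1)$, and
$$\operatorname{ent}(\tilde\mu)=\log\lambda-\int f\,d\tilde\mu .$$
Every other invariant probability $m$ with $\int f\,dm>-\infty$ satisfies $\operatorname{ent}(m)+\int f\,dm<\log\lambda$. Thus $\tilde\mu$ is the unique equilibrium state whenever its entropy is finite, in particular when $\mathcal A$ is finite.

**(d)** $Lh(x)=\lambda h(x)$ at every $x$ where $h(x)$ exists and is finite. The same holds for $h_\mu$.

**(e)** Suppose that $\mathcal A$ is finite, that $\sum_a f_n(a)=0$ for $n\ge2$, and that $\sum_n\|r_n\|^2<\infty$. Then $h$ exists and $0<h<\infty$, $\rho$-almost everywhere.

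For infinite $\mathcal A$, both sides of the entropy formula may be $+\infty$, so we state it in the form derived in [1]. Bowen's condition, as used in [1, Theorem 4.1], implies $\sum\|r_n\|<\infty$. In that case $h$ is continuous and (d) holds everywhere.

### Previous work

Apart from its uniqueness assertions and the variational inequality for infinite alphabets, Theorem 1 is the main theorem of Cioletti, Denker, Lopes and Stadlbauer [1, Theorem 4.2]. We use the arXiv numbering, and all the explicit formulae are theirs. They prove uniqueness of the eigenmeasure for finite alphabets under a Bowen-type condition (Theorem 3.3). They also study eigenfunctions in $L^1(\mu)$ (Theorem 4.3) and the example $f(x)=\sum n^{-\gamma}x_n$ (Theorem 6.1).

I know of no other proof in this generality. For the example, van Enter, Fernández, Makhmudov and Verbitskiy [2, §3] record uniqueness of both measures for all $\gamma>1$. Makhmudov [3, §1] obtains its threshold $\gamma=3/2$ by citing Kakutani's theorem [5]. Mohr [4] treats the alphabet $[0,1]$.

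### What is new

The main contribution is the proof. Identity (2) below and its iterate (3) replace several separate arguments.

| Assertion | Proof in [1] | Proof here |
|---|---|---|
| Eigenmeasure | Recursion for the marginals, then an infinite product for $\lambda$ | Integrate (2) |
| Its uniqueness | Bowen-type distortion bounds, ergodicity, Radon–Nikodym theorem | Integrate (3) |
| Pressure | Distortion estimate, comparison with $L^n1$, eigenmeasure | Sum (3) |
| Eigenfunction equations | Balanced normal forms for $h$, duality for $h_\mu$ | Let $n\to\infty$ in (2) |
| Equilibrium state | Entropy computation and variational principle | Gibbs' inequality |
| Uniqueness in $L^1(\mu)$ | Zero–one law and Lin's exactness criterion | Density of cylinder functions |
| Equivalence or singularity | Three-series theorem, differentiation of measures, ergodicity | Moments of one martingale |

The conclusions are also stronger. Uniqueness needs neither Bowen's condition nor a finite alphabet, and Theorem 2 gives a necessary and sufficient condition on the $r_n$ for an eigenfunction to exist in $L^1(\mu)$.

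No result of [1] is used. Beyond basic measure theory, Theorem 1 needs two standard facts about entropy.

- For invariant $m$, we have $n\operatorname{ent}(m)\le-\sum_{|w|=n}m[w]\log m[w]$, with equality for Bernoulli measures.
- *Gibbs' inequality.* Distinct probability vectors $q,q'$ satisfy $-\sum q\log q<-\sum q\log q'$ when the right side is finite.

Sections 3–5 also use the fact that a nonnegative martingale converges almost surely to a finite limit [6]. Kakutani's theorem is not assumed.

## 2. Proof of Theorem 1

**The identity.** Let $w=aw'$ be a word of length $n$ with first letter $a$. Since $F_j-F_{j-1}=f_j$, cancellation gives

$$\frac{\mu[w]}{\mu[w']}=\frac{e^{f_1(w_1)+\dots+f_n(w_n)}}{Z_n}.$$

Hence, for every $y\in X$,

$$\boxed{\,e^{f(wy)}=\lambda\,\frac{\mu[w]}{\mu[w']}\,e^{\varepsilon_n(y)}\,}\qquad \varepsilon_n(y)=\log\frac{Z_n}{\lambda}+\sum_{j\ge1}f_{n+j}(y_j).\tag{2}$$

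The error $\varepsilon_n$ **does not depend on $w$**, and $\|\varepsilon_n\|\le2\sum_{j>n}\|f_j\|\to0$. Multiplying (2) over the nonempty suffixes of $w$ gives

$$e^{S_nf(wy)}=\lambda^n\mu[w]\,e^{E_n(y)},\qquad E_n=\varepsilon_1+\dots+\varepsilon_n,\qquad\|E_n\|=o(n).\tag{3}$$

**(a)** By (2), the number $L^*\mu[w]=\int_{[w']}e^{f(ax)}\,d\mu(x)$ lies between $e^{-\|\varepsilon_n\|}\lambda\mu[w]$ and $e^{\|\varepsilon_n\|}\lambda\mu[w]$. Sum over the words of length $n$ extending a fixed word, and let $n\to\infty$. This shows that $L^*\mu$ and $\lambda\mu$ agree on cylinders, so they are equal.

Now let $\nu$ be a probability with $L^*\nu=\kappa\nu$. Then $\kappa=\int L1\,d\nu>0$, and (3) gives

$$\kappa^n\nu[w]=\int e^{S_nf(wy)}\,d\nu(y)=\mu[w]\cdot\lambda^n\!\int e^{E_n}\,d\nu .$$

The probability vectors $(\nu[w])_{|w|=n}$ and $(\mu[w])_{|w|=n}$ are proportional, hence equal. So $\nu=\mu$.

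**(b)** By (3), $\sum_{|w|=n}\sup_{[w]}e^{S_nf}=\lambda^ne^{\sup E_n}=\lambda^ne^{o(n)}$.

**(c)** The first assertion is (a) applied to the potential $\log p(x_1)$.

Let $m$ be invariant. All coordinates have the same law, $f_1$ is bounded above, and $\sum_{n\ge2}\|f_n\|<\infty$. So $\int f\,dm=\int F(x_1)\,dm$ in $[-\infty,\infty)$. As $\log p=F-\log\lambda$, we get

$$-\sum_{|w|=n}m[w]\log\tilde\mu[w]=n\Big(\log\lambda-\int f\,dm\Big).$$

If $m=\tilde\mu$, the left side is $n\operatorname{ent}(\tilde\mu)$. If $m\ne\tilde\mu$ and $\int f\,dm>-\infty$, choose $n$ so that the two measures differ on a cylinder of length $n$. By Gibbs' inequality, the left side then strictly exceeds $n\operatorname{ent}(m)$.

**(d)** For $w=ax_1\dots x_{n-1}$, identity (2) reads

$$e^{f(ax)}M_n(ax)=\lambda p(a)\,M_{n-1}(x)\,e^{\varepsilon_n(T^{n-1}x)}.$$

Let $n\to\infty$, either directly or after dividing by $c_n$, and note that $c_n/c_{n-1}\to1$. For $g=h_\mu$ or $g=h$, whenever $g(x)$ exists and is finite, so does $g(ax)$, and

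$$e^{f(ax)}g(ax)=\lambda p(a)\,g(x).\tag{4}$$

Now sum over $a$.

**(e)** Under $\rho$, the variables $\xi_j=r_j(x_j)$ are independent and centred, with summable variances. Their sum therefore converges almost surely. We include Kolmogorov's argument for this classical fact.

Fix $k$ and $\delta>0$, and let $\tau$ be the first $n>k$ with $|\xi_{k+1}+\dots+\xi_n|>\delta$. The event $\{\tau\ge j\}$ depends only on $x_1,\dots,x_{j-1}$, so the variables $\xi_j1_{\{\tau\ge j\}}$ are orthogonal. Thus

$$\delta^2\rho(\tau\le n)\le\int\Big(\sum_{j=k+1}^n\xi_j1_{\{\tau\ge j\}}\Big)^2d\rho\le\sum_{j>k}\|r_j\|^2 .$$

Letting $n\to\infty$ and then $k\to\infty$ shows that the partial sums are almost surely Cauchy. ∎

The main theorem is now proved. In the language of statistical mechanics, (3) says that the finite-volume Gibbs distributions do not depend on the boundary condition. See [7] for the general link between eigenmeasures and Gibbs distributions.

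## 3. Integrable eigenfunctions

The next theorem contains [1, Theorem 4.3], because $\operatorname{Var}_p(r_n)\le\|r_n\|^2$.

**Theorem 2.** Let $V=\sum_n\operatorname{Var}_p(r_n)$. The limit $h_\mu$ exists and is finite $\mu$-a.e., and the following hold.

**(a)** If $\varphi\in L^1(\mu)$ and $L\varphi=\lambda\varphi$, then $\varphi\,d\mu=(\int\varphi\,d\mu)\,d\tilde\mu$. In particular, at most one such $\varphi$ has integral $1$.

**(b)** If $V<\infty$, then $\mu$ and $\tilde\mu$ are equivalent, $d\tilde\mu=h_\mu\,d\mu$, and $Lh_\mu=\lambda h_\mu$. Moreover $h_\mu^s\in L^1(\mu)$ for every real $s$.

**(c)** If $V=\infty$, then $h_\mu=0$ $\mu$-a.e., $\mu\perp\tilde\mu$, and $\lambda$ is not an eigenvalue of $L$ on $L^1(\mu)$.

**(d)** Under the hypotheses of Theorem 1(e), $h^s\in L^1(\rho)$ for every real $s$.

The following lemma is an easy case of Kakutani's dichotomy. The use of square roots is Kakutani's idea [5], and the martingale formulation follows [6, Chapter 14]. We write $\asymp$ for comparability up to positive constant factors, and we use the formula

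$$\operatorname{Var}_q(v)=\tfrac12\sum_{a,b}q(a)q(b)\big(v(a)-v(b)\big)^2.\tag{5}$$

**Lemma.** Let $q_j$ be probability vectors on $\mathcal A$, and let $u_j:\mathcal A\to[1/K,K]$ have $q_j$-mean $1$. Put

$$Q=\bigotimes q_j,\qquad Q'=\bigotimes(u_jq_j),\qquad W_n(x)=\prod_{j\le n}u_j(x_j),\qquad\sigma_j=\operatorname{Var}_{q_j}(\log u_j).$$

Then $W_n$ has a finite limit $W$, $Q$-a.e.

1. If $\sum\sigma_j<\infty$, then $W>0$ a.e., $W^s\in L^1(Q)$ for every real $s$, and $dQ'=W\,dQ$.
2. If $\sum\sigma_j=\infty$, then $W=0$ a.e. and $Q\perp Q'$.

*Proof.* The sequence $W_n$ is a nonnegative martingale, so it converges. For $u\in[1/K,K]$, Taylor's formula gives

$$u^s=1+s(u-1)+\tfrac12s(s-1)\theta^{s-2}(u-1)^2$$

for some $\theta\in[1/K,K]$. Also $\operatorname{Var}_{q_j}(u_j)\asymp\sigma_j$ by (5), because $\log$ is bi-Lipschitz on this interval. By independence,

$$\int W_n^s\,dQ=\prod_{j\le n}\big(1+s(s-1)b_j\big),\qquad b_j=b_j(s)\asymp\sigma_j,\tag{6}$$

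with constants depending only on $K$ and $s$.

If $\sum\sigma_j<\infty$, then (6) is bounded in $n$ for every $s$. Fatou's lemma gives $W^s\in L^1(Q)$, and $s=-1$ shows that $W>0$. The bound for $s=2$ gives $W_n\to W$ in $L^1(Q)$. Hence $\int_{[w]}W\,dQ=\lim_n\int_{[w]}W_n\,dQ=Q'[w]$.

If $\sum\sigma_j=\infty$, then (6) tends to $0$ for $s=\frac12$, so $W=0$ by Fatou's lemma. Moreover,

$$Q(W_n>1)+Q'(W_n\le1)=\int\min(1,W_n)\,dQ\le\int W_n^{1/2}\,dQ\to0,$$

so $Q\perp Q'$. ∎

*Proof of Theorem 2.* **(a)** By Theorem 1(a), $L$ acts on $L^1(\mu)$ and multiplies integrals by $\lambda$. For a cylinder $C$, we have $L^n(\varphi\cdot1_C\circ T^n)=\lambda^n\varphi1_C$. Therefore

$$\int_C\varphi\,d\mu=\int_{T^{-n}C}\varphi\,d\mu .$$

The right side tends to $\tilde\mu(C)\int\varphi\,d\mu$ for *every* $\varphi\in L^1(\mu)$. For indicators of cylinders, this follows from independence and $p_n\to p$. The general case follows by density, since these functionals have norm at most $1$.

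**(b), (c)** Apply the lemma with $q_j=p_j$ and $u_j=p/p_j=e^{r_j}Z_j/\lambda$. The functions $|\log u_j|\le2\|r_j\|$ are uniformly bounded. By (5), $\sigma_j=\operatorname{Var}_{p_j}(r_j)\asymp\operatorname{Var}_p(r_j)$. Here $Q=\mu$, $Q'=\tilde\mu$ and $W=h_\mu$. The assertions about $L$ follow from Theorem 1(d) and part (a).

**(d)** Take $q_j$ uniform and $u_j=e^{r_j}/d_j$, where $d_j$ is the mean of $e^{r_j}$. Then $\sigma_j\le\|r_j\|^2$. Since $r_j$ is centred, $1\le d_j\le1+O(\|r_j\|^2)$. So $\prod d_j$ converges, $h=W\prod d_j$, and the lemma applies. ∎

## 4. The leading example

**Theorem 3** ([1, Theorem 6.1]). Let $\mathcal A=\{-1,1\}$ and $f(x)=\sum_n n^{-\gamma}x_n$, with $\gamma>1$.

**(a)** If $\gamma>3/2$, then $\mu$ and $\tilde\mu$ are equivalent and $d\tilde\mu=h_\mu\,d\mu$. The functions $h$ and $h_\mu$ are positive finite eigenfunctions, $\rho$-a.e. and $\mu$-a.e. respectively.

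**(b)** If $\gamma\le3/2$, then $\mu$, $\tilde\mu$ and $\rho$ are pairwise singular.

**(c)** If $3/2<\gamma\le2$, then $h=\infty$ $\mu$-a.e. and $h_\mu=0$ $\rho$-a.e.

**(d)** If $3/2<\gamma\le2$, then on every nonempty open set, $h$ (with respect to $\rho$) and $h_\mu$ (with respect to $\mu$) have essential infimum $0$ and essential supremum $\infty$. Neither has a continuous version on any such set.

*Proof.* Put $\zeta=\sum_k k^{-\gamma}$ and $\alpha_j=\sum_{k>j}k^{-\gamma}\asymp j^{1-\gamma}$. Then

$$r_j(a)=\alpha_ja,\qquad\lambda=2\cosh\zeta,\qquad Z_j=2\cosh(\zeta-\alpha_j),\qquad V=\frac{\sum\alpha_j^2}{\cosh^2\zeta}.$$

So $V<\infty$ exactly when $\gamma>3/2$. Theorems 1 and 2 give (a) and the singularity $\mu\perp\tilde\mu$ in (b). For the other two singularities, apply the lemma with $Q=\rho$ and $u_j=2p_j$ or $u_j=2p$. In both cases $\sigma_j\ge1$.

Now let $3/2<\gamma\le2$, so that $\sum\alpha_j=\infty$. The mean value theorem gives $\log(\lambda/Z_j)=t_j\alpha_j$ with $0<\tanh1\le t_j\le\tanh\zeta<1$. Hence $c_n\to0$. By (1), $h=\infty$ wherever $h_\mu>0$, and $h_\mu=0$ wherever $h<\infty$. Together with (a), this proves (c).

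By the lemma, the $\mu$-average of $h_\mu$ and the $\rho$-average of $h$ over a cylinder $[w]$ of length $n$ are, respectively,

$$\exp\sum_{j\le n}\alpha_j(w_j-t_j)\qquad\text{and}\qquad\Big(\prod_{j>n}\cosh\alpha_j\Big)\exp\sum_{j\le n}\alpha_jw_j .$$

The product in parentheses tends to $1$. Extend any fixed word by a longer and longer run of $+1$'s, and both averages tend to $\infty$. With a run of $-1$'s, both tend to $0$. This proves (d). ∎

## 5. A complement: uniqueness fails in $L^s(\rho)$

Theorems 5.2 and 6.2 of [1] reduce uniqueness of $h$ in $L^1(\rho)$ to a question left undecided there. Does the operator

$$\Pi\psi(x)=\sum_a p(a)\psi(ax)$$

fix only constants? If $p$ is not uniform, as in Theorem 3, the answer is no. We use the standard construction of eigenfunctions from the kernel of a transfer operator (compare [8]).

**Proposition 4.** Assume the hypotheses of Theorem 1(e), and that $p$ is not uniform. For every $1\le s<\infty$, the $\lambda$-eigenspace of $L$ in $L^s(\rho)$ is infinite-dimensional.

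*Proof.* The function $b=p-\sum_a p(a)^2$ has $p$-mean zero and negative uniform mean. For small $\eta>0$, the positive function $u=1+\eta b$ therefore has $p$-mean $1$, while $u^{2s}$ has uniform mean less than $1$.

On $L^{2s}(\rho)$, the operator $\Pi$ is bounded and $R\psi(x)=u(x_1)\psi(Tx)$ has norm less than $1$. Since $\Pi R=I$, we have $\Pi-I=\Pi(I-R)$. Thus

$$\ker(\Pi-I)=(I-R)^{-1}\ker\Pi .$$

This space is infinite-dimensional, because $\ker\Pi$ contains $b(x_1)\chi(Tx)$ for every $\chi\in L^{2s}(\rho)$.

For $\psi$ in this space, (4) gives $L(h\psi)=\lambda h\,\Pi\psi=\lambda h\psi$. Also $h\psi\in L^s(\rho)$, by Theorem 2(d) and the Cauchy–Schwarz inequality. Since $h>0$ a.e., the map $\psi\mapsto h\psi$ is injective. ∎
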